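\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sm}{sm}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Minimizing the Aggregate Movements for Covering Many Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A line carries $n$ intervals of equal length and $m$ disjoint segments, called barriers. The intervals are to be moved so that they cover all barriers and the total distance travelled is minimum. Andrews and Wang solved the case $m=1$ in $O(n\log n)$ time. We give a deterministic exact algorithm for every $m$ that runs in $O(n\log\lambda+m\log^7(\lambda+m))$ time, where $\lambda\le n$ is the number of intervals needed to cover the barriers. We also prove an $\Omega(n\log\lambda)$ lower bound for a single barrier. Thus the algorithm is always near-linear, and it is optimal for up to $n/\log^7 n$ barriers.
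\end{abstract}

\section{Introduction}

This paper studies the following covering problem. The input consists of $n$ closed intervals of a common length and $m$ pairwise disjoint closed segments, the \emph{barriers}, all on one line. The intervals have to be slid along the line until their union contains every barrier, and the total distance travelled should be as small as possible. A barrier may be a single point. The intervals may start anywhere and are given in any order.

In wireless sensor networks each interval is the range of a mobile \emph{sensor}, and the problem is known as \emph{min-sum barrier coverage} (MSBC). We use this language throughout. Let $\lambda$ be the smallest number of sensors that can cover the barriers. We assume $\lambda\le n$, as there is no solution otherwise.

For $m=1$, Czyzowicz et al.~\cite{Cz} gave an $O(n^2)$ time algorithm, and Andrews and Wang~\cite{AW} improved it to $O(n\log n)$. We solve the problem for every $m$ in
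\[
O\bigl(n\log\lambda+m\log^7(\lambda+m)\bigr)
\]
time (Theorem~\ref{thm:main}). This strengthens the result of~\cite{AW} in two ways. First, the $O(n\log n)$ bound now holds for up to $n/\log^6 n$ barriers, and the time is near-linear for any number of barriers. Second, for a single barrier the time drops to $O(n\log\lambda)$, which we show to be optimal for every $n$ and $\lambda$ (Theorem~\ref{thm:lower}).

We use the real RAM with arithmetic operations and comparisons only. In running times, $\log x$ means $\max\{1,\log_2x\}$.

\subsection{Related Work}

Andrews and Wang~\cite{AW} also proved an $\Omega(n\log n)$ lower bound, using instances with $\lambda=n$. If the ranges may differ, MSBC is NP-hard already for one barrier~\cite{Cz}; Gaspers et al.~\cite{Ga} give further hardness and approximation results. Honorato-Droguett~\cite{HD} recently obtained $O(n\log n)$ time for the related min-sum connectivity problem on a line and on a cycle.

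Several barriers on a line have been studied for the \emph{min-max} objective, which is the largest distance travelled. With equal ranges, Chen et al.~\cite{Ch} solved the case $m=1$ in $O(n\log n)$ time, and Li and Wang~\cite{LW} solved the general case in $O(m\log m+n\log m\log n)$ time. We know of no earlier near-linear algorithm for the min-sum objective with several barriers.

We borrow several known ideas. The midpoint and level-set arguments come from discrete convex analysis~\cite{Mu}. Dynamic programming over piecewise linear functions is familiar from isotonic regression~\cite{Ro}, and trees with lazy shifts appear in~\cite{AW}. Searching for a Lagrange multiplier and then splicing two solutions is the method used for $k$-link paths in Monge graphs~\cite{AST}. Repeatedly removing a fixed fraction of the excess cost is the geometric improvement method~\cite{AMO}.

\subsection{Our Approaches}

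Every gap between two barriers lets the sensors realign, so the set of feasible position vectors is not convex. We work instead with the function that counts the sensors to the left of each point. Section~\ref{sec:pre} introduces this function and finds a solution of cost at most $\OPT+\lambda$, where the unit of length is the length of an interval.

In Section~\ref{sec:near}, we show that a suitably normalized solution of cost $\OPT+g$ has a counting function within $O(\sqrt g+1)$ of an optimal one. We also show how to search such a neighborhood quickly.

Section~\ref{sec:cluster} is the core of the paper. It reduces the additive error from $\lambda$ to $1$. We define $O(\log^2n)$ structured moves and prove that one of them removes an $\Omega(1/\log^2n)$ fraction of the error. Each move can be computed in time near-linear in $m$ plus the number of \emph{distinct} initial positions.

In Section~\ref{sec:general}, we discard all but $4\lambda$ sensors, gather the rest into small clusters, and combine the two previous sections. Section~\ref{sec:conclude} proves the lower bound.

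\section{Preliminaries}\label{sec:pre}

We scale the intervals to length $1$ and call the left endpoint of a sensor's interval its \emph{position}. Until Section~\ref{sec:general}, the barriers and the initial positions $a_1\le\dots\le a_n$ are sorted. Let $B$ be the union of the barriers. Reflecting the line, which maps a position $y$ to $-1-y$, gives the \emph{mirror image} of an instance.

A finite multiset of positions \emph{covers} a set $C$ if it meets $[b-1,b]$ for every $b\in C$. A \emph{cover} is a multiset $Y=\{y_1\le\dots\le y_n\}$ that covers $B$. Its \emph{counting function} is $N_Y(x)=|\{i:y_i\le x\}|$, and $A$ denotes the counting function of the initial positions. By the order preserving property~\cite{Cz}, the cheapest way to reach $Y$ sends $a_i$ to $y_i$. Hence
\[
\cost(Y)=\sum_i|y_i-a_i|=\int|N_Y(x)-A(x)|\,dx .
\]
The \emph{excess} of $Y$ is $\ex(Y)=\cost(Y)-\OPT$. We fix \emph{sentinels} $y_0$ and $y_{n+1}$ at distance at least $2$ to the left and right of $B$ and of all initial positions. It suffices to consider covers that lie between them.

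Define the nondecreasing functions
\[
\varphi(y)=\inf\bigl(B\cap(y+1,\infty)\bigr),\qquad
\psi(y)=\sup\bigl(B\cap(-\infty,y)\bigr)-1,
\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$. The conditions $y'\le\varphi(y)$ and $y\ge\psi(y')$ both say that $B$ misses $(y+1,y')$. A sequence $s_0,\dots,s_{k+1}$ is a \emph{chain} if $s_{i-1}\ge\psi(s_i)$ for $1\le i\le k+1$. In that case $s_1,\dots,s_k$ cover $B\cap(s_0+1,s_{k+1})$, since a point $b$ of this set is covered by the last $s_i$ with $s_i\le b$. For sorted sequences the converse is clear. In particular, $Y$ is a cover if and only if $y_0,\dots,y_{n+1}$ is a chain.

\begin{lemma}\label{lem:force}
Let $X$ cover $B$. If $y'=\varphi(y)$ is finite, then $X$ has an element in $(y,y']\cap[y'-1,y']$. If $y=\psi(y')$ is finite, then $X$ has an element in $[y,y')$.
\end{lemma}
\begin{proof}
The set $B$ has points $b\ge y'$ with $b>y+1$ arbitrarily close to $y'$. Each is covered by an element of $X$ in $[b-1,b]$, which exceeds $y$. As $X$ is finite, the first claim follows. The second follows by mirroring.
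\end{proof}

Let $\Gamma=\{o_1,o_2,\dots\}$ be the \emph{greedy positions}: $o_1=\varphi(y_0)=\min B$, and $o_{k+1}=\varphi(o_k)$ as long as this is finite. They cover $B$. By Lemma~\ref{lem:force}, every multiset that covers $B$ has distinct elements within distance $1$ of $o_1,o_2,\dots$, respectively. Hence $|\Gamma|=\lambda$.

A cover is \emph{tight} if, for every $i$,
\[
y_i<a_i\ \Rightarrow\ y_i=\varphi(y_{i-1}),\qquad
y_i>a_i\ \Rightarrow\ y_i=\psi(y_{i+1}).
\]
Any cover can be \emph{tightened} in two passes. From left to right, replace each $y_i<a_i$ by $\min\{a_i,\varphi(y_{i-1})\}$. Then, from right to left, replace each $y_i>a_i$ by $\max\{a_i,\psi(y_{i+1})\}$. The sequence remains a chain and its cost does not increase. The second pass can only decrease $\varphi(y_{i-1})$, which stays at least $y_i$, so it preserves the equalities made by the first. The result is sorted: if $y_i>a_i$ or $y_{i+1}<a_{i+1}$ then $y_{i+1}\ge y_i+1$, and otherwise $y_i\le a_i\le a_{i+1}\le y_{i+1}$. In particular, there is a tight optimal cover.

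\begin{lemma}\label{lem:start}
A tight cover of excess at most $\lambda$ can be found in $O((n+m)\log(n+m))$ time.
\end{lemma}
\begin{proof}
Karp and Li~\cite{KL} showed that $k\le n$ points on a line can be matched to distinct points among $n$ others, with minimum total distance, in $O(n\log n)$ time. Match $\Gamma$ to the sensors in this way, leave the other sensors in place, and tighten. The matching costs at most $\OPT+\lambda$, because an optimal cover has distinct elements within distance $1$ of the greedy positions.
\end{proof}

Finally, merge two multisets $X$ and $X'$ into one sorted list, with ties broken in some fixed way. A \emph{run} is a maximal contiguous sublist whose elements belong alternately to $X$ and $X'$. To \emph{swap} a run is to transfer each of its elements to the other multiset. This changes $|X|$ by at most one.

\begin{lemma}\label{lem:swap}
If a contiguous sublist contains elements of both multisets, it still does after any set of runs is swapped. In particular, if $X$ and $X'$ both cover a set, so do the two new multisets.
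\end{lemma}
\begin{proof}
The sublist contains two adjacent elements with different owners. They lie in the same run, so their owners remain different. For the second claim, consider the elements in $[b-1,b]$.
\end{proof}

\section{The Near-Optimal Case}\label{sec:near}

In this section, we compute an optimal cover from a tight cover of small excess.

\subsection{Observations}

\begin{lemma}\label{lem:prox}
If $Y_1$ and $Y_2$ are tight covers with $\ex(Y_1)+\ex(Y_2)\le g$, then their counting functions satisfy $|N_1-N_2|\le2\sqrt g+2$ everywhere.
\end{lemma}
\begin{proof}
Deal the merged list of $Y_1$ and $Y_2$ alternately to two new multisets. Both are covers, because each interval $[b-1,b]$ with $b\in B$ contains two consecutive elements of the list. Their counting functions are $(N_1+N_2)/2$ rounded down and up. Since $A$ is integer valued, their total cost is $\int|N_1+N_2-2A|$, and this is at least $2\,\OPT$. Therefore
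\begin{equation}\label{eq:mid}
g\ \ge\ \int\bigl(|N_1-A|+|N_2-A|-|N_1+N_2-2A|\bigr)\ \ge\ 2\int\max\bigl\{0,\min\{N_2-A,\,A-N_1\}\bigr\}.
\end{equation}

Suppose $N_2(x_0)-N_1(x_0)=d>0$, where $x_0$ is chosen so that none of the three functions jumps there. After mirroring and exchanging the two covers if necessary, $E=N_2-A$ satisfies $E(x_0)\ge d/2$. Put $k=\lceil d/2\rceil-1$, so that $E(x_0)\ge k+1$ and $2k\le d-1$. Let $x_1$ be the smallest point such that $E\ge1$ on $[x_1,x_0]$. It is an element of $Y_2$.

Consider an element $y_i$ of $Y_2$ in $[x_1,x_0]$, with $i=N_2(y_i)$. Since $A(y_i)<i$, we have $y_i<a_i$, and hence $y_i=\varphi(y_{i-1})\ge y_{i-1}+1$. This has two consequences.
\begin{enumerate}
\item On $[x_1,x_0]$, the function $N_2$ has only unit jumps, and they are at least $1$ apart.
\item By Lemma~\ref{lem:force}, $Y_1$ has an element in $(y_{i-1},y_i]$. So for $x\in[x_1,x_0]$, the interval $(x,x_0]$ contains at most one more element of $Y_2$ than of $Y_1$. Thus $N_2-N_1\ge d-1$ on $[x_1,x_0]$.
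\end{enumerate}
For $1\le h\le k$, let $\tau_h$ be the first point of $[x_1,x_0]$ with $E\ge h+1$. We have $E(x_1)=1$, so $\tau_h\ge x_1+1$. On $[\tau_h-1,\tau_h)$ the function $E$ is nonincreasing, is at most $h$, and ends at $h$. Hence $E=h$ there, and $A-N_1\ge d-1-h\ge h$. These $k$ unit intervals are disjoint, so \eqref{eq:mid} gives $g\ge k(k+1)$. Thus $d\le2k+2\le2\sqrt g+2$.
\end{proof}

\subsection{The Profile Tree}

A \emph{profile} is a nondecreasing, left-continuous, piecewise linear function $F$ on a closed interval. We extend it by its first value to the left and by $\infty$ to the right. For a function $G$, write $\sm(G)(x)=\min_{z\ge x}G(z)$ for its suffix minimum. We need the following operations:
\begin{itemize}
\item create a constant profile, or translate a profile;
\item evaluate $F(x)$, or find the largest $x$ with $F(x)\le v$;
\item split a profile at a point $x$, which then belongs to both halves;
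\item join $F_1$ on $[x',x]$ to $F_2$ on $[x,x'']$ when $F_1(x)\le F_2(x)$, keeping the value $F_1(x)$;
\item \emph{tilt}: replace $F$ by $\sm(F+\ell)$, where $\ell$ is an affine function.
\end{itemize}

\begin{lemma}\label{lem:tree}
Any sequence of $T$ such operations takes $O(T\log T)$ time.
\end{lemma}
\begin{proof}
We cut each profile into \emph{arcs}. An arc is concave on its closed domain and may jump immediately after its left endpoint. The arcs are the leaves of a balanced tree, and every node stores the smallest \emph{chord slope} below it, where the chord of an arc joins its two endpoints. The linear pieces of each arc are kept in an inner balanced tree, relative to an affine change of coordinates stored with the arc.

Nodes of the outer tree carry lazy tags. A tag $(\ell,t)$ means: in each arc below, add $\ell$, and then take the minimum with the line of slope $t$ through the new right endpoint. We use it only when $t$ is at most the new chord slope. So the endpoints of the arcs change only by $\ell$, and chord slopes are easy to maintain. The tag $(\ell,t)$ followed by $(\ell',t')$ equals $(\ell+\ell',\max\{t+\mathrm{slope}(\ell'),t'\})$. Translations are also stored in the tags.

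A tag stays pending at a leaf until that arc is inspected. By concavity, it is then executed by one binary search, one truncation, and one insertion in the inner tree. Thus every operation other than tilting takes $O(\log T)$ time and creates $O(1)$ arcs and pieces.

Consider a tilt in which $\ell$ has slope $-s$. Suppose first that all chord slopes are at least $s$. Then the values of $F+\ell$ at the endpoints of the arcs are nondecreasing. A concave function attains its minimum at an endpoint, so the tilt amounts to putting the tag $(\ell,0)$ at the root.

Otherwise, take the rightmost arc whose chord slope is less than $s$. Draw the ray of slope $s$ leftwards from its right endpoint. Replacing $F$ by its minimum with this ray does not change $\sm(F+\ell)$. Walk to the left, deleting arcs, until an arc is reached whose left endpoint is on or below the ray. The deleted arcs lie on or above the ray, by concavity. Truncate the arc reached where it crosses the ray, and extend it along the ray. The result is a single arc of chord slope at least $s$. If no such arc is reached, the whole prefix becomes one linear arc. Repeat until all chord slopes are at least $s$.

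Every repetition, except possibly the last, decreases the number of arcs. Each takes $O(\log T)$ time per deleted arc and creates $O(1)$ pieces. The bound follows.
\end{proof}

With $O(1)$ operations we can \emph{cap} a profile, that is, replace $F$ by $\min\{F,v\}$. We can also \emph{glue} two profiles on adjacent intervals: cap the left one at the first value of the right one, and join them. Gluing yields the suffix minimum of their lower envelope.

\subsection{The Algorithm}

Our dynamic programs consist of \emph{steps}. A step takes a profile $F$, a closed \emph{window} $W=[w,w']$, and a continuous piecewise linear \emph{price} $p$. It computes
\[
\sm(p+F\circ\psi)
\]
on the part of $W$ where this is finite.

Between consecutive barrier endpoints, $\psi$ is either constant or equal to $x-1$. So $F\circ\psi$ is assembled from translated parts of $F$ and constant profiles. The part of $F$ to the right of $\psi(w')$ is left intact. We then split $F\circ\psi$ at the breakpoints of $p$, tilt each part, and glue the parts from right to left. A step therefore uses $O(1+k)$ operations and $O(1)$ binary searches among the barriers, where $k$ is the number of barrier endpoints and breakpoints of $p$ in the interior of $W$.

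Given $s_0$, $s_{k+1}$, windows $W_i$, and prices $p_i$, the \emph{window problem} asks for a chain $s_0,\dots,s_{k+1}$ with $s_i\in W_i$ that minimizes $\sum_{i=1}^kp_i(s_i)$. Let $F_i(x)$ be the least price of a chain $s_0,\dots,s_i$ with $s_i\ge x$. Then $F_0$ is the zero profile on $\{s_0\}$, each $F_i=\sm(p_i+F_{i-1}\circ\psi)$ is obtained by one step, and the optimum is $F_k(\psi(s_{k+1}))$.

To recover a chain, we log all changes to the trees and undo them in a backward pass. Given $s_{i+1}$, we take for $s_i$ the largest $x$ with $F_i(x)=F_i(\psi(s_{i+1}))$. The later dynamic programs are traced back in the same way, with $O(1)$ queries per step.

\begin{lemma}\label{lem:band}
Suppose we are given a cover $Y$ and an integer $H\ge1$ such that some optimal cover $Y^*$ satisfies $|N_{Y^*}-N_Y|\le H$. Then an optimal cover can be found in $O((n+mH)\log(n+m))$ time.
\end{lemma}
\begin{proof}
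We may assume $H\le n$. The hypothesis gives $y_{i-H}\le y_i^*\le y_{i+H}$, where indices are truncated to $[0,n+1]$. Solve the window problem with these windows and the prices $p_i(x)=|x-a_i|$. Each barrier endpoint is interior to at most $2H$ windows, so $O(n+mH)$ operations suffice.
\end{proof}

Lemmas~\ref{lem:start}, \ref{lem:prox}, and~\ref{lem:band} already solve MSBC in $O((n+m\sqrt\lambda)\log(n+m))$ time. To remove the factor $\sqrt\lambda$, we need a better starting cover.

\section{The Clustered Case}\label{sec:cluster}

Let $M$ be $m$ plus the number of distinct initial positions. In this section, we find a tight cover of excess at most $1$ in $O((n+m)\log(n+m)+M\log^7(n+m))$ time. We do so by repeatedly improving a cover $Y$ with $\ex(Y)\le\lambda$. Write $N=N_Y$ and $L=\lfloor\log_2n\rfloor+1$.

\subsection{Patterns and Moves}

For $t\ge1$, the function
\[
\sigma_t(x)=|N(x)+t-A(x)|-|N(x)+t-1-A(x)|\in\{-1,1\}
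\]
is the cost of the $t$-th unit added to $N$ at $x$. It is nondecreasing in $t$. For $r\ge0$, define the price $P_r(x)=\int_x^{y_{n+1}}\sigma_{r+1}$. The price of a multiset is the sum of the prices of its elements. For every cover $Y'$ with $0\le N_{Y'}-N\le r+1$,
\begin{equation}\label{eq:lin}
\cost(Y')-\cost(Y)\ \le\ \int\sigma_{r+1}\cdot(N_{Y'}-N)\ =\ P_r(Y')-P_r(Y).
\end{equation}

For $1\le j\le n+1$, \emph{cell} $j$ is the interval $[y_{j-1},y_j]$. An index $c\in[1,n]$ has \emph{scale} $s$ if it is an odd multiple of $2^s$. Its \emph{block} is $(l,c,l')$, where $l=c-2^s$ and $l'=\min\{c+2^s,n+1\}$. Blocks of the same scale have disjoint interiors.

A \emph{pattern} of a block is a multiset in which every element is assigned to a cell containing it. There are two kinds.
\begin{itemize}
\item A \emph{left pattern} covers $B\cap(y_l+1,y_c)$, uses only the cells $l+1,\dots,c$, and has at least one element in each of the cells $l+1,\dots,c-1$. It has \emph{order} $e$ if its size is $(c-l-1)+e$.
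\item A \emph{right pattern} covers $B\cap(y_c+1,y_{l'})$, uses only the cells $c+1,\dots,l'-1$, and has at most one element in each. It has \emph{order} $e$ if its size is $(l'-c-1)-e$.
\end{itemize}
The multisets $\{y_{l+1},\dots,y_{c-1}\}$ and $\{y_{c+1},\dots,y_{l'-1}\}$ are the \emph{current} patterns. They have order $0$.

Replacing them by a left and a right pattern of the same order $e$ gives a cover $Y'$. Outside $[y_l,y_{l'})$ we have $N_{Y'}=N$. Consider a point in the interior of cell $j$, where $l<j\le l'$. Among the elements of the block other than $y_l$, exactly $j-1-l$ old ones lie to its left, and between $j-1-l$ and $j-l+e$ new ones do. Hence
\begin{equation}\label{eq:height}
0\le N_{Y'}-N\le e+1.
\end{equation}

We use the following moves, together with the same moves on the mirror image.
\begin{itemize}
\item The \emph{basic move} finds a cover $Y'$ with $y'_j$ in cell $j$ for every $j$ that minimizes $P_0(Y')$. This is a window problem.
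\item The \emph{move $(s,r)$} is defined for $0\le s<L$ and for $r\le n$ a power of two. In each block of scale $s$, it finds a pair of patterns of order $r$ with the least price $P_r$. It substitutes this pair if it is cheaper than the current pair.
\end{itemize}
The \emph{value} of a move is the total decrease in price. By \eqref{eq:lin} and \eqref{eq:height}, the cost decreases by at least the value.

\subsection{Observations}

\begin{lemma}\label{lem:progress}
Some move has value at least $\ex(Y)/(4L(L+1))$.
\end{lemma}
\begin{proof}
Let $Y^*$ be optimal. Since $\psi$ is nondecreasing, both $\{\min(y_i,y_i^*)\}$ and $\{\max(y_i,y_i^*)\}$ are covers. Their costs add up to $\cost(Y)+\OPT$. Mirroring exchanges them, so we may assume that $Z=\{\min(y_i,y_i^*)\}$ satisfies $\cost(Y)-\cost(Z)\ge\ex(Y)/2$.

\emph{Layers.}
Merge $Y$ and $Z$, putting elements of $Z$ first in case of a tie. Read the list as a walk that goes up by one at each element of $Z$ and down by one at each element of $Y$. The walk starts and ends at height $0$ and is never negative. An element has \emph{level} $t$ if it takes the walk between the heights $t-1$ and $t$. Let $d_j$ be the level of $y_j$. The \emph{index} of $y_j$ is $j$, and an element of $Z$ gets the index of the next element of $Y$. Elements of index $j$ lie in cell $j$ and have level at most $d_j$.

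For $t\ge1$, let $I$ be a maximal interval of indices $j$ with $d_j\ge t$. The \emph{layer} $K=(t,I)$ consists of the elements of level $t$ with index in $I$. We say that $K$ \emph{contains} the indices in $I$. The walk is below $t$ just before the first element with index in $I$, and just after the last. So the elements of $K$ alternate between $Z$ and $Y$, starting with $Z$ and ending with $Y$. Pair them consecutively, and let $S(K)$ be the union of the resulting intervals $[z,y)$.

The sets $S(K)$ of level $t$ partition $\{x:N_Z(x)-N(x)\ge t\}$. Thus the \emph{gains} $g(K)=-\int_{S(K)}\sigma_t$ add up to $\cost(Y)-\cost(Z)$.

Every run lies in one layer. Indeed, if $z\in Z$ is followed by $y_j$, both have level $d_j$ and index $j$. If $y_j$ is followed by $z\in Z$, both have level $d_j$, the index of $z$ is $j+1$, and $d_{j+1}\ge d_j$. By Lemma~\ref{lem:swap}, swapping any set $\mathcal K$ of layers turns $Y$ into a cover $Y_{\mathcal K}$. Its counting function is $N+\sum_{K\in\mathcal K}\mathbf 1_{S(K)}$.

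The \emph{center} of a layer $(t,I)$ is the unique index $c\in I$ of largest scale. If $(l,c,l')$ is its block, then $I\subset(l,l')$. Layers with the same center $c$ have distinct levels. List their positive gains as $g_1(c)\ge g_2(c)\ge\cdots$, padded with zeros.

\emph{The basic move.}
Fix a scale $s$. For each center of scale $s$ that has a layer of positive gain, put the best such layer into $\mathcal K$. Their sets $S(K)$ are disjoint, so $0\le N_{Y_{\mathcal K}}-N\le1$. Hence $Y_{\mathcal K}$ is a candidate for the basic move. Since $\sigma_1\le\sigma_t$, that move has value at least $\sum_cg_1(c)$, summed over the centers of scale $s$.

\emph{The move $(s,r)$.}
Fix a block $(l,c,l')$ of scale $s$ with $g_{2r+1}(c)>0$. Among the $2r+1$ best layers with center $c$, at most $r$ have level at most $r$, and at most one has level $d_c$. So we can choose a set $\mathcal K$ of $r$ of them whose levels $t$ satisfy $r+1\le t<d_c$. Swapping $\mathcal K$ retains $y_l$, $y_c$, and $y_{l'}$. Since $\sigma_{r+1}\le\sigma_t$, it decreases the price $P_r$ by at least $r\,g_{2r+1}(c)$. We claim that it produces two patterns of order $r$.

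Let $f_j$ be the number of layers of $\mathcal K$ that contain $j$. Then $f$ is nondecreasing on $[l,c]$ and nonincreasing on $[c,l']$, with $f_l=f_{l'}=0$ and $f_c=r$. Let $\rho_j=1$ if the swap removes $y_j$, which requires $f_j>0$, and let $\rho_j=0$ otherwise. Among the elements preceding $y_j$ in the list, the swap inserts $f_j$ more than it removes. So it inserts $f_j-f_{j-1}+\rho_{j-1}$ elements of index $j$.

Assign these elements to cell $j$. Assign a retained $y_j$ to cell $j$ if $f_j=0$, and to cell $j+1$ otherwise. For $l<j\le l'$, cell $j$ then receives exactly
\[
f_j-f_{j-1}+[f_{j-1}>0]+[f_j=0]
\]
elements, where brackets denote indicators. This number is at least $1$ for $j\le c$ and at most $1$ for $j>c$. Now set aside $y_c$, which went to cell $c+1$, and $y_{l'}$, which went to cell $l'$. What remains is a left pattern and a right pattern, both of order $f_c=r$. Hence the move $(s,r)$ has value at least $\sum_cr\,g_{2r+1}(c)$.

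\emph{Summation.}
Grouping the terms with $2r<i\le4r$ gives
\[
\sum_ig_i(c)\le2g_1(c)+2\sum_{r=1,2,4,\dots}r\,g_{2r+1}(c).
\]
There are $L$ scales and $L$ values of $r$. Summing over all centers shows that $\ex(Y)/2$ is at most $2L(L+1)$ times the largest value of a move.
\end{proof}

\subsection{Computing the Patterns}

Fix a block $(l,c,l')$ and $r\ge1$, and write $P=P_r$.

\paragraph{Splicing.}
Take two patterns of the same kind, and merge them by cell and then by position. Swapping runs produces two patterns of that kind. This follows from Lemma~\ref{lem:swap}, applied both to the intervals $[b-1,b]$ and to the cells. By swapping the runs in a suitable initial part of the list, we can give one pattern any size between the two original sizes. We call this a \emph{splice}. It preserves the total size and the total price.

Let $U(e)$ and $V(e)$ be the least prices of a left and of a right pattern of order $e$, with value $\infty$ if there is none. Splicing shows that both functions are convex.

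\paragraph{Patterns of unrestricted order.}
Given $\mu$, put $p=P+\mu$. A \emph{sweep} finds a pattern of either kind that minimizes the price $p$. As before, $F_j(x)$ denotes the least price of a partial pattern that uses cells up to $j$, forms a chain with the fixed left end, and ends at or after $x$.

For right patterns, $F_c$ is the zero profile on $\{y_c\}$. Cell $j$ is either empty or has one element, and later cells evaluate $F_j$ only at points $x\ge\psi(y_j)$. So we perform a step with cell $j$ as the window, and glue the result to the intact part of $F_{j-1}$, which lies on $[\psi(y_j),y_{j-1}]$. The optimum is $F_{l'-1}(\psi(y_{l'}))$.

For left patterns, we require $\mu\ge\mu_0$, where $\mu_0=-\min_{[y_l,y_c]}P$. Then $p\ge0$. We treat $y_c$ as a compulsory last element of cell $c$, so that the optimum is $F_c(y_c)-p(y_c)$.

Since $y_{j-1}\ge\psi(y_j)$, any element of cell $j$ may precede any other in a chain. So each cell needs at most two elements. If these two lie on the same linear piece of $p$, we can move the first to the left end of the piece, or the second to its right end, without increasing the price.

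Accordingly, divide cell $j$ into closed \emph{parts}: the point $y_{j-1}$, the linear pieces of $p$, and the point $y_j$. We may assume that each part holds at most one element. Process the parts from left to right, and on each compute
\[
\sm\bigl(p+\min\{F_{j-1}\circ\psi,\ C\}\bigr),
\]
where $C$ is the least value obtained on the earlier parts of the same cell ($C=\infty$ for the first part). Gluing the results gives $F_j$.

Thus a sweep uses $O(1)$ operations for each cell, barrier endpoint, and breakpoint of $P$ in the block. It returns a pattern of size $O(n)$.

\begin{lemma}\label{lem:pattern}
Let $\varepsilon=1/(8nL(L+1))$. Suppose some pair of patterns of order $r$ is cheaper than the current pair. Then a pair of order $r$ whose price is at most $U(r)+V(r)+\varepsilon$ can be found by solving two window problems and performing $O(\log n)$ sweeps and two splices.
\end{lemma}
\begin{proof}
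We first locate the two Lagrange multipliers. Let $w(e)$ be $U(e)+V(e)$ minus the price of the current pair. The function $w$ is convex, with $w(0)\le0$ and $w(r)<0$. By \eqref{eq:lin} and \eqref{eq:height}, $w(e)\ge-\ex(Y)\ge-\lambda$ for $0\le e\le r$. Hence $w(e)\in[-\lambda,0]$ on this range.

Put $\alpha_e=U(e)-U(e-1)$ and $\beta_e=V(e)-V(e-1)$. Both sequences are nondecreasing, and $|\alpha_e+\beta_e|\le\lambda$ for $1\le e\le r$. Thus $0\le\alpha_r-\alpha_1\le2\lambda$.

We compute $U(0)$ as a window problem. We also compute the least price $\hat U$ of a chain $y_l,z_1,\dots,z_{c-l},y_c$ with
\[
z_i\in[\,y_{\max\{l,\,l+i-2\}},\ y_{l+i}\,].
\]
Every left pattern of order $1$ gives such a chain, so $\hat U\le U(1)$. Any such chain, together with a right pattern of order $1$, gives a cover $Y'$ with $0\le N_{Y'}-N\le2\le r+1$. So \eqref{eq:lin} yields $w(1)-U(1)+\hat U\ge-\lambda$, and hence $U(1)\le\hat U+\lambda$.

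Put $\hat\alpha=\hat U-U(0)$. It follows that $\alpha_r\in[\hat\alpha,\hat\alpha+3\lambda]$. Therefore both $-\alpha_r$ and $\beta_r$ lie in the interior of
\[
J=[-\hat\alpha-5\lambda,\ -\hat\alpha+5\lambda].
\]
By convexity, order $r$ minimizes the price $P+\mu$ among left patterns when $\mu=-\alpha_r$, and among right patterns when $\mu=\beta_r$.

Now consider one of the two kinds, and let $q$ be the size corresponding to order $r$. Sweeps at the endpoints $\mu^-<\mu^+$ of $J$ return patterns $X^-$ and $X^+$ with $|X^-|\ge q\ge|X^+|$. For left patterns, if $\mu^-<\mu_0$, we use $\mu^-=\mu_0$ instead; note that $\mu_0\le-\alpha_r<\mu^+$. In that case we add copies of a minimizer of $P$ to $X^-$, at no price, until its size is at least $q$.

Bisect $[\mu^-,\mu^+]$, maintaining $|X^-|\ge q\ge|X^+|$. After $O(\log n)$ sweeps, $(\mu^+-\mu^-)|X^-|\le\varepsilon/2$. For the price $P+\mu^+$, the pattern $X^+$ is then optimal, and $X^-$ is within $\varepsilon/2$ of optimal, because the optimum is nondecreasing in $\mu$. A splice produces a pattern of size $q$ and a second pattern, with the same total price. The second is no better than optimal, so the first is within $\varepsilon/2$ of optimal. In particular, its price $P$ is within $\varepsilon/2$ of the least possible for size $q$.
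\end{proof}

We run this procedure on a block without testing the hypothesis. If the initial sizes do not enclose $q$, or the pair found is not cheaper than the current pair, we leave the block unchanged. Each move is thereby computed with a loss in value of at most $n\varepsilon=1/(8L(L+1))$.

\subsection{The Algorithm Implementation}

\begin{lemma}\label{lem:cluster}
A tight cover of excess at most $1$ can be found in $O((n+m)\log(n+m)+M\log^7(n+m))$ time.
\end{lemma}
\begin{proof}
Start with the cover of Lemma~\ref{lem:start}. In each \emph{round}, compute all $O(L^2)$ moves, apply the one with the largest computed value, and tighten. The excess never increases. While it is at least $1$, Lemmas~\ref{lem:progress} and~\ref{lem:pattern} show that a round removes at least a $1/(8L(L+1))$ fraction of it. So $O(L^2\log\lambda)$ rounds suffice.

It remains to carry out a round in $O(M\log^4(n+m))$ time. We store multisets as lists of \emph{progressions}, that is, arithmetic progressions with difference $0$ or $1$.

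\emph{Groups.}
Fix a move, with price $P_r$. An \emph{event} is a barrier endpoint, an initial position, or a breakpoint of $P_r$. Between consecutive initial positions, $A$ is constant and $N$ is nondecreasing, so $P_r$ has at most one breakpoint there. Hence there are $O(M)$ events, and binary search finds them.

Consider a cell $j$ with $2\le j\le n$. If $y_{j-1}\le a_{j-1}$ and $a_j\le y_j$, the cell contains an initial position. Otherwise tightness gives $y_j=\varphi(y_{j-1})$ or $y_{j-1}=\psi(y_j)$. Then the cell either contains a barrier endpoint, or has length $1$ and lies in the interior of a barrier. An event lies in at most two cells of positive length. So the cells form $O(M)$ \emph{groups} of three types:
\begin{itemize}
\item single cells;
\item \emph{point groups}, which consist of consecutive cells of length $0$;
\item \emph{unit groups}, which consist of consecutive event-free cells of length $1$ inside a barrier.
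\end{itemize}
In particular, a tight cover consists of $O(M)$ progressions.

A block whose cells all lie in one point group cannot be improved. A block whose cells all lie in one unit group has no right pattern of positive order. So only $O(M)$ blocks of a given scale need to be processed. For each of them, we cut the groups at the ends of the block and make the cells $c$ and $l'$ single. There are still $O(M)$ groups.

\emph{Sweeps and window problems.}
We show that a unit group or a point group needs only $O(1)$ steps.

In a unit group, $\psi(x)=x-1$ and the price is affine. We claim that some optimal solution is \emph{rigid} there: apart from $O(1)$ cells or windows at the two ends, each has exactly one element, and consecutive elements differ by exactly $1$. Suppose the price is decreasing; the other case is symmetric.
\begin{itemize}
\item In a window problem, the windows inside the group are consecutive translates by $1$. Replace their elements $z_1,z_2,\dots$ by $z_1,z_1+1,\dots$. The first element stays and the others can only move right. So we still have a chain, and its price has not increased.
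\item In a left pattern, do the same with as many elements as the group has cells. Move the remaining elements of the group to its right end.
\item In a right pattern, suppose that a cell other than the first or last of the group is empty, and take the last such cell. To cover it, the preceding cell must have its element at its right end. By induction, the same holds for all earlier cells of the group. Reassign each of these elements to the next cell. Now only the first and last cells can be empty, and we treat the others as in a window problem.
\end{itemize}
A rigid stretch of $k$ cells or windows is processed by one step in the first of them, with the affine price $\sum_{i<k}p(x+i)$, followed by a translation by $k-1$.

A point group of $k$ cells at $y$ acts as a single cell. Its price is $kp(y)$ in a left pattern and $\min\{p(y),kp(y)\}$ in a right pattern. In a window problem, all but $O(1)$ of the corresponding windows equal $\{y\}$, and we treat them as one window with the sum of their prices.

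Hence one sweep or window problem in each processed block takes $O(M\log(n+m))$ time in total and returns $O(M)$ progressions. The same bound holds for the basic move.

\emph{Splices.}
Break ties always in favor of the same pattern. On a rigid stretch, the two patterns then alternate. In a point group, we let each pattern fill an initial segment of the cells, so the merged list is an alternating stretch followed by elements of one pattern only. The added copies of a minimizer form one more progression. A scan therefore finds the splice in $O(1)$ time per progression. Altogether, a move takes $O(M\log^2(n+m))$ time.

\emph{Tightening.}
After a move, the cover has $O(M)$ progressions. The indices with $y_i<a_i$ form $O(M)$ intervals, on each of which $a_i$ is constant. On such an interval, the first pass iterates $\varphi$ until it reaches $a_i$. This produces one progression for each barrier visited, and binary search finds its length.

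The new value of $y_i$ is at most $a_i$, and it is at least the new value of every earlier index of this kind. Indeed, it is at least $\min\{a_i,y_{i-1}\}$, and $y_{i-1}\ge a_{i-1}$ if $i-1$ is not of this kind. So the barriers are visited from left to right, $O(M)$ times in all. The second pass is symmetric. Finally, we merge adjacent progressions where possible. Tightening thus takes $O(M\log(n+m))$ time, and a round takes $O(M\log^4(n+m))$ time.
\end{proof}

\section{The General Case}\label{sec:general}

Two more observations are needed. The first allows us to gather the sensors into clusters.

\begin{lemma}\label{lem:stable}
Consider two instances with the same barriers and $n$ sensors each. Suppose their initial counting functions satisfy $|A-\tilde A|\le\Delta$, where $\Delta$ is an integer. If $\tilde N$ is the counting function of an optimal cover for $\tilde A$, then some optimal cover for $A$ has a counting function $N$ with $|N-\tilde N|\le\Delta$.
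\end{lemma}
\begin{proof}
A counting function $N$ belongs to a cover exactly when $N(b)-N((b-1)^-)\ge1$ for all $b\in B$. These inequalities are preserved by adding constants and by taking pointwise minima and maxima. Let $N$ be optimal for $A$. Then
\[
N'=\min\{N,\tilde N+\Delta\}\quad\text{and}\quad\tilde N'=\max\{\tilde N,N-\Delta\}
\]
are counting functions of covers.

At a point where $N-\tilde N=\Delta+k$ with $k>0$, the numbers $u=N-A$ and $v=\tilde N-\tilde A$ satisfy $u-v\ge k$. They are replaced by $u-k$ and $v+k$, and $|u-k|+|v+k|\le|u|+|v|$. So the sum of the two costs does not increase, and $N'$ is optimal for $A$. The symmetric argument replaces $N'$ by $\max\{N',\tilde N-\Delta\}$.
\end{proof}

The second observation removes the superfluous sensors without sorting them.

\begin{lemma}\label{lem:kernel}
Given $\Gamma$, we can select in $O(n\log\lambda)$ time at most $4\lambda$ sensors such that the instance restricted to them has the same optimal cost.
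\end{lemma}
\begin{proof}
For the analysis, number the sensors in sorted order, with ties broken by input order. Put $\kappa_i=|\Gamma\cap(-\infty,a_i]|-i$ and $\kappa_{n+1}=\lambda-n-1$. \emph{Mark} sensor $i$ if $\kappa_j\ge\kappa_i$ for some $j>i$.

The sequence $\kappa$ decreases by at most one per step. So for each integer $v$ with $\kappa_{n+1}<v\le\kappa_1$, the last index $i$ with $\kappa_i\ge v$ has $\kappa_i=v$ and is unmarked. There are at least $n-\lambda$ such values, so at most $\lambda$ sensors are marked.

Let $Y$ be a tight optimal cover, and suppose $y_i>a_i$. Let $j$ be the first index after $i$ with $y_j\le a_j$, or $n+1$ if there is none. For $i\le k<j$ we have $y_k=\psi(y_{k+1})$. By Lemma~\ref{lem:force}, $\Gamma$ has an element in each $[y_k,y_{k+1})$. Thus $\kappa_j\ge\kappa_i$, and $i$ is marked. The same procedure on the mirror image marks at most $\lambda$ further sensors, including all those that move left in $Y$.

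To find the marks, distribute the sensors into buckets according to $|\Gamma\cap(-\infty,a_i]|$, using binary search. Within a bucket, $\kappa$ decreases in unit steps, so the marked sensors form a suffix. A right-to-left scan of the bucket sizes gives the length of each suffix. Linear-time selection then finds its members.

Keep all marked sensors. For each $k$, also keep the last unmarked sensor with position less than $o_k$, and the first with position at least $o_k$, if they exist. These are found from the minima and maxima of the buckets. The two sensors cover every point of $[o_k,o_k+1]$ that any unmarked sensor covers. Unmarked sensors do not move in $Y$, and $B\subseteq\bigcup_k[o_k,o_k+1]$. Hence the kept sensors cover $B$ at their positions in $Y$.
\end{proof}

\begin{theorem}\label{thm:main}
MSBC with $n$ sensors and $m$ barriers can be solved deterministically in $O(n\log\lambda+m\log^7(\lambda+m))$ time.
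\end{theorem}
\begin{proof}
Sort the barriers, and compute $\Gamma$ in $O(\lambda+m)$ further time. Apply Lemma~\ref{lem:kernel}, leave the discarded sensors in place, and sort the remaining $O(\lambda)$ sensors.

Let $\Delta=\lceil\log^6(\lambda+m)\rceil$. Divide the sorted sensors into consecutive sets of $\Delta$, the last possibly smaller. Form a clustered instance by putting each set at the position of its first member. Then $|A-\tilde A|\le\Delta$ and $M=O(m+\lambda/\Delta)$. Lemma~\ref{lem:cluster} gives a tight cover $Y$ of excess at most $1$ for the clustered instance.

By Lemma~\ref{lem:prox}, $N_Y$ is within $4$ of the counting function of a tight optimal cover for the clustered instance. By Lemma~\ref{lem:stable}, it is therefore within $\Delta+4$ of that of an optimal cover for the unclustered instance. Lemma~\ref{lem:band} with $H=\Delta+4$ now finds an optimal cover.

The applications of Lemmas~\ref{lem:cluster} and~\ref{lem:band} each take $O(\lambda\log(\lambda+m)+m\log^7(\lambda+m))$ time. Since $\lambda\log(\lambda+m)=O(\lambda\log\lambda+m)$, the theorem follows.
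\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

For $m\le n/\log^7n$, and in particular for one barrier, the bound of Theorem~\ref{thm:main} is $O(n\log\lambda)$. This cannot be improved.

\begin{theorem}\label{thm:lower}
For all $1\le\lambda\le n$, solving MSBC for the single barrier $[0,\lambda]$ and $n$ unsorted sensors requires $\Omega(n\log\lambda)$ time in the algebraic computation tree model.
\end{theorem}
\begin{proof}
For bounded $\lambda$, this is the time needed to read the input, so let $\lambda$ be large. An optimal solution yields $\OPT$ in $O(n)$ further operations. We use the theorem of Ben-Or~\cite{BO}: deciding membership in a subset of $\mathbb R^d$ with $C$ connected components requires depth $\Omega(\log C)-O(d)$.

Suppose $n<4\lambda$. Put $n-\lambda$ sensors at $2\lambda$, and leave the other $\lambda$ positions free. Then $\OPT=0$ exactly when the free positions are a permutation of $0,\dots,\lambda-1$. This set has $\lambda!$ components.

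Suppose $n\ge4\lambda$. Let $k=\lambda-1$ and $\eta=1/k$. Put two sensors at each point $t_i=i(1+\eta)$, for $0\le i<k$. They leave $k$ uncovered segments of length $\eta$. Each can be covered at cost $\eta$ by moving one sensor of the preceding pair. The other $n-2k\ge n/2$ positions are free in $[0,t_{k-1}]$.

If every free position is one of the $t_i$, then $\OPT=1$, since moving a sensor by $\delta$ covers at most $\delta$ new length. If some free position lies strictly between $t_i$ and $t_{i+1}$, that sensor can cover the segment $(t_i+1,t_{i+1})$ at cost less than $\eta$. Then $\OPT<1$. So the inputs with $\OPT=1$ form $k^{n-2k}$ isolated points.
\end{proof}

When $m$ exceeds $n/\log^7n$, we determine the complexity only up to a polylogarithmic factor, and we have not tried to minimize the exponent $7$. Whether $O((n+m)\log(n+m))$ time suffices for every $m$ remains open.

\end{document}
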